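\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bk}{\mathbf k}
\newcommand{\Sn}{S^{[n]}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\tr}{\operatorname{tr}}
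\newcommand{\Lef}{\operatorname{Lef}}

\begin{document}
\title[Kummer varieties and character varieties]
{Generalized Kummer varieties and the cohomology of character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_n$ be a generalized Kummer variety of dimension $2n-2$, and let
$\kappa$ be a character of order $n$ of its group of translations. We
prove that the $\kappa$-part of the cohomology of every bundle built from
the cotangent and tautological bundles is concentrated in degree $n-1$.
For one such bundle, which carries an action of $\Sp(2g)$, this part is
isomorphic as a representation to the total cohomology of the twisted
$\mathrm{PGL}_n$ character variety of a surface of genus $g$. As
consequences, the mapping class group representation on that cohomology
is decomposed in every rank, and its Lefschetz numbers are expressed by
Riemann--Roch numbers of Kummer varieties.
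\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an abelian surface. Adding up the points of a subscheme gives
a morphism from the Hilbert scheme $\Sn$ to $S$. Its fiber $K_n$ over the
origin is the generalized Kummer variety of dimension $2n-2$ \cite{Bea}.
The group $G$ of $n$-torsion points of $S$ acts on $K_n$ by translation.
Let $\kappa$ be a character of $G$ of order $n$. By the work of G\"ottsche
and Soergel \cite{GS} (see also \cite{NW2}), the $\kappa$-part of
$H^*(K_n,\C)$ is a line in the middle degree, spanned by a combination of
punctual Hilbert schemes. In the language of Grojnowski and Nakajima
\cite{Gro, Nak}, the character $\kappa$ discards all products of
Heisenberg operators and retains the single generator of weight $n$.

Li and Qin \cite{LQ} asked whether structures of this kind reach the
cohomology of the moduli spaces of Donaldson--Thomas theory. Among the
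most studied such spaces are those of stable one-dimensional sheaves on
$T^*C\times\A^1$, where $C$ is a curve of genus $g\ge1$. Up to a factor
$\A^1$ they are moduli spaces of Higgs bundles. Their cohomology is the
tensor product of that of the Jacobian of $C$ and that of the twisted
$\mathrm{PGL}_n$ character variety $\cM_{g,n}$. Its Betti numbers were
found by Hitchin \cite{Hit} for $n=2$ and by Gothen \cite{Got} for $n=3$.
For general $n$ they were conjectured by Hausel and Rodriguez-Villegas
\cite{HRV} and established by Schiffmann \cite{Sch} and Mellit
\cite{Mel}. The answer is a limit of the plethystic logarithm of a sum
over partitions. Chuang, Diaconescu and Pan \cite{CDP} interpreted that
sum in the Donaldson--Thomas theory of $T^*C\times\A^1$.

We show that $H^*(\cM_{g,n})$ is itself a cohomology group on a single
Kummer variety. It plays for a certain vector bundle the role which the
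Heisenberg generator of weight $n$ plays for the constant sheaf.

The first ingredient is a vanishing theorem. By a \emph{tensor bundle} on
$K_n$ we mean a bundle obtained from the cotangent bundle and the
tautological bundle $\cO^{[n]}$ by duals, tensor products, direct sums and
equivariant direct summands. No positivity is assumed.

\begin{theorem}\label{int_van}
Let $\cV$ be a tensor bundle on $K_n$, and let $\kappa$ be a character of
$G$ of order $n/d$. Then
\[
H^i(K_n,\cV)^\kappa=0\qquad\text{unless}\quad |i-(n-1)|<d.
\]
In particular, if $\kappa$ has order $n$, only $H^{n-1}(K_n,\cV)^\kappa$
can be nonzero.
\end{theorem}

The second ingredient is the tensor bundle
\[
\cW_g=D^{g-1}\otimes\Lambda^\bullet\big(\Omega_{K_n}\otimes\C^g\big),
\qquad D=\det\cO^{[n]}.
\]
The symplectic form of $K_n$ makes $\Sp(2g)=\Sp(2g,\C)$ act on $\cW_g$ by
bundle automorphisms. The same group acts on $H^*(\cM_{g,n})$, extending
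the action of the mapping class group.

\begin{theorem}\label{int_main}
Let $g\ge1$ and $n\ge2$, and let $\kappa$ be a character of $G$ of order
$n$. There is an isomorphism of representations of $\Sp(2g)$
\[
H^*(\cM_{g,n},\C)\;\cong\;H^{n-1}(K_n,\cW_g)^\kappa .
\]
\end{theorem}

For $g=1$ the character variety is a point, and we recover the line of
G\"ottsche and Soergel. If $S$ is replaced by the cotangent bundle of an
elliptic curve, the right-hand side acquires a grading which matches the
cohomological degree on the left (Theorem~\ref{thm_graded}).

Theorem~\ref{int_main} has the following consequences in every rank. The
multiplicity of each irreducible representation of $\Sp(2g)$ in
$H^*(\cM_{g,n})$ is, up to sign, an equivariant Euler characteristic of a
bundle on $K_n$. The Lefschetz number of a mapping class is a combination
of Riemann--Roch numbers of the $K_m$ with $m\mid n$. Conversely, these
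Lefschetz numbers determine all Chern numbers of Kummer varieties.
Finally, for fixed $n$ and $g\to\infty$,
\[
\dim H^*(\cM_{g,n})\sim\frac{n^{n-4}}{(n-1)!}\,g^{2n-2}\,4^{g(n-1)}.
\]

Several ideas come from earlier work. Nieper-Wi{\ss}kirchen \cite{NW1}
showed that genera of Kummer varieties are read off from logarithms of
generating series for Hilbert schemes, using the universality theorem of
\cite{EGL}; we follow that method. Plethystic logarithms of factorizable
sheaves are studied in $K$-theory by Okounkov \cite{Oko}. The proof of
Theorem~\ref{int_van} is in the spirit of non-resonant vanishing for
arrangements \cite{ESV} and of perverse coherent sheaves \cite{AB}.
Without $D$ and $\kappa$, the cohomology of $\cW_g$ is the state space
which Rozansky and Witten \cite{RW} attach to a surface of genus $g$.

The result has limits. Mellit's formula is an input and is not reproved.
The isomorphism in Theorem~\ref{int_main} comes from comparing characters,
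so it is not canonical. We construct no correspondences between the moduli
spaces, and so we do not produce the Lie algebra action that Li and Qin
asked for.

Section~\ref{sect_basics} fixes notation and states the results that we
quote. Theorem~\ref{int_van} is proved in \S\ref{sect_van}. In
\S\ref{sect_trace} we compute the traces of translations on Euler
characteristics. Theorem~\ref{int_main}, its consequences and its graded
form are in \S\ref{sect_main}.

\medskip\noindent
{\bf Conventions.} We work over $\C$. A superscript $\kappa$ denotes the
$\kappa$-isotypic part, and $\mu$ is the M\"obius function. In the
presence of a $\C^*$-action, $\chi$ denotes the equivariant Euler
characteristic, written in the variable $q$, and integrals are defined by
localization. The operation $\psi^d$ raises each of the variables
$q,z,\alpha_1,\dots,\alpha_g$ to the $d$-th power, and multiplies
(equivariant) cohomology classes of degree $2j$ by $d^j$. We put
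$\Lambda_uV=\sum_ku^k\Lambda^kV$.

\section{\bf Basics on Kummer varieties and character varieties}
\label{sect_basics}

\subsection{\bf Generalized Kummer varieties}\label{subsect_kum}
Two kinds of groups $S$ will be used: an abelian surface, and
$E\times\A^1$ with $E$ an elliptic curve. In the second case $\C^*$ acts
so that the coordinate $y$ on $\A^1$ has character $q$. In the first case
we set $q=1$.

Let $G$ be the group of $n$-torsion points of $S$, and let $K_n=K_n(S)$ be
the fiber over $0$ of the sum map $\Sn\to S$. Translation gives a Galois
\'etale cover
\begin{equation}\label{cover}
S\times K_n\longrightarrow\Sn
\end{equation}
with group $G$. It is the base change of multiplication by $n$ on $S$.
Hence $K_n$ is smooth, and equivariantly
\begin{equation}\label{split}
\Omega_{\Sn}|_{K_n}=\Omega_{K_n}\oplus\cO\oplus q\,\cO .
\end{equation}
An invariant $2$-form on $S$ induces a $G$-invariant symplectic form
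$\omega$ on $K_n$ \cite{Bea}, of character $q$. The fiber of the
Hilbert--Chow morphism $\pi:\Sn\to S^{(n)}$ over a cycle with $\ell$
distinct points has dimension $n-\ell$ \cite{Bri}.

\begin{definition}
A \emph{basic bundle} on $\Sn$ is a tensor product of copies of
$\Omega_{\Sn}$, $\cO^{[n]}$ and their duals. A \emph{tensor bundle} on
$K_n$ is a $G$-equivariant direct summand of a finite sum of restrictions
of basic bundles.
\end{definition}

Tensor bundles are closed under duals and tensor products. For
$\bk=(k_1,\dots,k_g)$ with $0\le k_i\le 2n-2$, we have the tensor bundle
\[
\cW_\bk=D^{g-1}\otimes\Omega^{k_1}_{K_n}\otimes\cdots\otimes
\Omega^{k_g}_{K_n},\qquad\text{and}\qquad \cW_g=\bigoplus_\bk\cW_\bk .
\]
We write $|\bk|=\sum k_i$.

We recall skew Howe duality \cite{How}. Let $V$ be a symplectic vector
space of dimension $2m$. On $\Lambda^\bullet(V\otimes\C^g)$, the operators
of multiplication by $\omega\otimes\mathrm{Sym}^2\C^g$ and the
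corresponding contractions generate an action of $\Sp(2g)$ which commutes
with $\Sp(V)$. The subspace $\bigotimes_i\Lambda^{k_i}V$ has weight
$(k_1-m,\dots,k_g-m)$, and
\begin{equation}\label{howe}
\Lambda^\bullet(V\otimes\C^g)=\bigoplus_{\lambda\subset(m^g)}
V_\lambda\otimes\mathbb S_{\langle\tilde\lambda\rangle}V,
\qquad\tilde\lambda_j=g-\lambda'_{m+1-j}.
\end{equation}
Here $V_\lambda$ and $\mathbb S_{\langle\tilde\lambda\rangle}V$ are the
irreducible representations of $\Sp(2g)$ and $\Sp(V)$ with the indicated
highest weights. Applied to the fibers of $\Omega_{K_n}$, this defines the
action of $\Sp(2g)$ on $\cW_g$. It commutes with $G$.

\subsection{\bf Character varieties}\label{subsect_char}
Let $C$ be a smooth projective curve of genus $g\ge1$. Let
$\widetilde\cM_{g,n}$ be the moduli space of stable Higgs bundles of rank
$n$ and degree one on $C$. It is smooth of dimension $2+2(g-1)n^2$. Let
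$\cM_{g,n}$ be the corresponding $\mathrm{PGL}_n$ moduli space, of
dimension $2N$ with
\[
N=(g-1)(n^2-1).
\]
By nonabelian Hodge theory these spaces are homeomorphic to the twisted
character varieties of \cite{HRV}, and
\begin{equation}\label{GL_PGL}
H^*(\widetilde\cM_{g,n})=\Lambda^\bullet H^1(C)\otimes H^*(\cM_{g,n}).
\end{equation}
By Markman's theorem \cite{Mar} (see also \cite[\S4.1]{HRV}), both rings
are generated by K\"unneth components of characteristic classes of the
universal bundle. The ideal of relations is graded and stable under the
mapping class group, which acts on the generators through $\Sp(2g,\Z)$.
Therefore $\GSp(2g)$ acts on both rings, a scalar $t$ acting on $H^j$ by
$t^j$.

Schiffmann \cite{Sch} constructed Laurent polynomials
$A_{g,n}(q,\alpha_1,\dots,\alpha_g)$ with the following property. Take a
curve over $\mathbb F_q$ with Frobenius eigenvalues $\alpha_i,q/\alpha_i$.
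It has $A_{g,n}$ absolutely indecomposable bundles of rank $n$ and degree
one, and in large characteristic
\begin{equation}\label{count}
|\widetilde\cM_{g,n}(\mathbb F_q)|=q^{1+(g-1)n^2}A_{g,n}.
\end{equation}
In particular $A_{g,1}=\prod_i(1-\alpha_i)(1-q/\alpha_i)$.

\begin{theorem}[Mellit {\cite[Theorem 1.1]{Mel}}]\label{thm_mellit}
Let $a$ and $l$ be the arm and the leg of a box of a partition $\lambda$,
and put
\[
\mathcal Z(q,z;T)=\sum_\lambda T^{|\lambda|}\prod_{\square\in\lambda}
\frac{\prod_{i=1}^g(q^{a+1}-\alpha_iz^l)(q^a-\alpha_i^{-1}z^{l+1})}
{(q^{a+1}-z^l)(q^a-z^{l+1})}.
\]
There are Laurent polynomials $\mathbb H_m$ in $q,z,\alpha_i$ with
$\mathbb H_m|_{z=1}=A_{g,m}$ and
\begin{equation}\label{logZ}
\log\mathcal Z=\sum_{d,m\ge1}\frac{T^{dm}}{d}\,
\psi^d\!\left(\frac{\mathbb H_m}{(q-1)(1-z)}\right).
\end{equation}
\end{theorem}

We need \eqref{count} in the following standard form.

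\begin{lemma}\label{lem_char}
If $\gamma\in\GSp(2g)$ has eigenvalues $\alpha_i,q/\alpha_i$, then
\[
\sum_j(-1)^j\tr\big(\gamma^{-1}\,|\,H^j(\cM_{g,n})\big)
=q^{-N}A_{g,n}/A_{g,1}.
\]
\end{lemma}
\begin{proof}
Choose a family of pointed curves of genus $g$, with Zariski dense
monodromy in $\Sp(2g)$, over an integral base which is flat and of finite
type over $\Z$. After shrinking the base, the \'etale cohomology of the
relative moduli space $\widetilde\cM_{g,n}$ is lisse, commutes with base
change, and is generated by the tautological classes. So the fundamental
group of the base acts on it through its image in $\GSp(2g)$.

Let $\gamma$ be the Frobenius element of a closed point. By the trace
formula, Poincar\'e duality and \eqref{count}, the alternating trace of
$\gamma^{-1}$ on $H^*(\widetilde\cM_{g,n})$ is $q^{-1-(g-1)n^2}A_{g,n}$.
On $\Lambda^\bullet H^1(C)$ it is $q^{-g}A_{g,1}$. Now \eqref{GL_PGL}
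gives the identity for $\gamma$. By Chebotarev's theorem, the conjugates
of such elements are Zariski dense in $\GSp(2g)$.
\end{proof}

\section{\bf A vanishing theorem for generalized Kummer varieties}
\label{sect_van}

\subsection{\bf General remarks about the method}
Until \S\ref{subsect_comp}, $S$ is an abelian surface. We push a tensor
bundle forward by the Hilbert--Chow morphism. Over the cycles with $\ell$
distinct points, the fibers contribute cohomology in degrees at most
$n-\ell$. The stratum has dimension $2(\ell-1)$, and for $\kappa$ of order
$n$ we need it to contribute only in degrees at most $\ell-1$.

The direct images are constant along each stratum, and the structure sheaf
of a closed stratum with $\ell\ge2$ has no cohomology in the
$\kappa$-part. Thus cohomology arises only from passing to smaller strata.
Each passage raises the degree by one and lowers the dimension by two.

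\subsection{\bf Definition of admissible sheaves}
Let $X\subset S^n$ be the kernel of the sum map, and let
\[
r:X\longrightarrow\bar X=X/G=S^n/S
\]
be the quotient, where $G$ and $S$ act diagonally. Let $P$ be a partition
of the set $\{1,\dots,n\}$ into $|P|$ blocks. Let $S^P\subset S^n$ be the
subgroup of points which are constant on blocks. We call the abelian
subvariety $Z_P=S^P/S$ of $\bar X$ a \emph{flat}. It has dimension
$2|P|-2$. Its ideal sheaf $\cI_P$ is the pullback of the ideal of the
origin under
\[
\rho_P:\bar X\longrightarrow S^n/S^P .
\]

Let $U_P\subset\bar X$ be the open set where points in different blocks
are distinct, and put $Z_P^\circ=Z_P\cap U_P$. The sets $Z^\circ_P$
partition $\bar X$, and a flat meets $U_P$ if and only if it contains
$Z_P$. The complement of $Z_P^\circ$ in $Z_P$ has codimension at least
two. So for the inclusion $\iota:U_P\to\bar X$ we have
\begin{equation}\label{hartogs}
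\iota_*\cO_{Z_P^\circ}=\cO_{Z_P},\qquad
\operatorname{End}(\cO_{Z_P^\circ})=\C .
\end{equation}

\begin{definition}
Let $\cU_P$ be the class of coherent sheaves on $U_P$ which have a finite
filtration with all quotients isomorphic to $\cO_{Z_P^\circ}$. A coherent
sheaf $\cF$ on $\bar X$ is \emph{admissible} if
$(\cF/\cI_P^k\cF)|_{U_P}\in\cU_P$ for all $P$ and all $k\ge1$.
\end{definition}

Since $\rho_P$ is flat, the condition for a given $P$ holds whenever
$\cF|_{U_P}$ is the restriction of a pullback by $\rho_P$. In particular
the structure sheaf of every flat is admissible. The support of an
admissible sheaf contains $Z_P^\circ$ or is disjoint from it, so it is a
union of flats.

\begin{lemma}\label{lem_abelian}
The kernel, image and cokernel of a morphism of admissible sheaves are
admissible.
\end{lemma}
\begin{proof}
We first show that $\cU_P$ is closed under kernels and cokernels. Write
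$O=\cO_{Z_P^\circ}$. Take a nonzero map $O\to\cG'$ with $\cG'\in\cU_P$,
and consider the first step of the filtration of $\cG'$ which contains its
image. The induced map to the corresponding quotient is nonzero, hence an
isomorphism by \eqref{hartogs}. So $O\to\cG'$ is injective, with cokernel
in $\cU_P$.

Now let $\phi:\cG\to\cG'$ be a map in $\cU_P$, and let $O\subset\cG$ be
the first step of a filtration. If $\phi(O)=0$, we pass to
$\cG/O\to\cG'$. This keeps the cokernel and divides the kernel by $O$.
Otherwise we pass to $\cG/O\to\cG'/\phi(O)$, which keeps both. The claim
follows by induction on the length of the filtration of $\cG$.

A sheaf $\cG\in\cU_P$ is killed by a power of $\cI_P$. So the local ring
of $S^n/S^P$ at the origin acts on $\cG$ by endomorphisms. Choosing
generators of the $k$-th power of its maximal ideal presents
$\cG/\cI_P^k\cG$ as the cokernel of a map $\cG^{\oplus s}\to\cG$. Hence
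\begin{equation}\label{quot}
\cG\in\cU_P\quad\Longrightarrow\quad\cG/\cI_P^k\cG\in\cU_P .
\end{equation}

We turn to admissible sheaves. Cokernels are admissible because reduction
modulo $\cI_P^k$ is right exact. Let $\cF'$ be the kernel of a surjection
$\cF\to\cF''$ of admissible sheaves. On $U_P$ the sheaf
\[
\cG=\cF'/(\cF'\cap\cI_P^m\cF)
=\ker\big(\cF/\cI_P^m\cF\to\cF''/\cI_P^m\cF''\big)
\]
lies in $\cU_P$. By the Artin--Rees lemma,
$\cF'/\cI_P^k\cF'=\cG/\cI_P^k\cG$ for $m\gg k$. So $\cF'$ is admissible by
\eqref{quot}. Finally, the image of any morphism is the kernel of the
surjection onto its cokernel, and its kernel is the kernel of the
surjection onto its image.
\end{proof}

\subsection{\bf Cohomology of admissible sheaves}
Fix a character $\kappa$ of $G$ of order $n/d$. For a coherent sheaf $\cF$
on $\bar X$, put
\[
H^i_\kappa(\cF)=H^i(X,r^*\cF)^\kappa .
\]
Short exact sequences of sheaves give long exact sequences of these
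groups.

\begin{lemma}\label{lem_flat}
$H^i_\kappa(\cO_{Z_P})=0$ for $i>|P|+d-2$.
\end{lemma}
\begin{proof}
Let $\lambda_1,\dots,\lambda_\ell$ be the sizes of the blocks, and let $e$
be their greatest common divisor. Then
\[
r^{-1}(Z_P)=\Big\{(s_1,\dots,s_\ell)\in S^\ell\ \Big|\
\sum\lambda_js_j=0\Big\}
\]
is a projective group containing $G$, and its group of components is
killed by $e$. Its identity component acts trivially on the cohomology of
its structure sheaf. So the $\kappa$-part of that cohomology is zero
unless $n/d$ divides $e$. In the latter case $\ell\le d$, and
$\dim Z_P=2\ell-2\le\ell+d-2$.
\end{proof}

\begin{proposition}\label{prop_adm}
Let $\cF$ be an admissible sheaf supported on the union of the flats $Z_P$
with $|P|\le\ell$. Then $H^i_\kappa(\cF)=0$ for $i>\ell+d-2$.
\end{proposition}
\begin{proof}
We use induction on $\ell$, and for fixed $\ell$ on the sum of the lengths
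of $\cF$ at the generic points of the flats with $\ell$ blocks. If
$\ell=0$, then $\cF=0$. If the sum of lengths is zero, the case $\ell-1$
applies.

Otherwise choose $P$ with $|P|=\ell$ and $Z_P$ in the support of $\cF$.
Every other flat which meets $U_P$ has more than $\ell$ blocks. So
$\cF|_{U_P}$ is killed by a power of $\cI_P$, and is a nonzero member of
$\cU_P$. Choose a surjection $\cF|_{U_P}\to\cO_{Z_P^\circ}$. By
\eqref{hartogs} it extends to a map $\cF\to\cO_{Z_P}$. We obtain exact
sequences
\[
0\to\cF'\to\cF\to\mathcal J\to0,\qquad
0\to\mathcal J\to\cO_{Z_P}\to\mathcal Q\to0,
\]
all of whose terms are admissible by Lemma~\ref{lem_abelian}.

Let $i>\ell+d-2$. The sheaf $\mathcal Q$ is supported on
$Z_P\setminus Z_P^\circ$, a union of flats with at most $\ell-1$ blocks.
So $H^{i-1}_\kappa(\mathcal Q)=0$ by the first induction, and
$H^i_\kappa(\mathcal J)=0$ by Lemma~\ref{lem_flat}. The second induction
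gives $H^i_\kappa(\cF')=0$. Hence $H^i_\kappa(\cF)=0$.
\end{proof}

\subsection{\bf Direct images of tensor bundles}
Let $p:S^n\to S^{(n)}$ be the quotient map, and let $\cV$ be a basic
bundle on $\Sn$. The sheaf $p^*R^j\pi_*\cV$ is equivariant for the free
diagonal action of $S$. So it descends to a coherent sheaf $\cF^j$ on
$\bar X$.

\begin{lemma}\label{lem_fact}
The sheaf $\cF^j$ is admissible, and it is supported on the flats with at
most $n-j$ blocks.
\end{lemma}
\begin{proof}
The second statement follows from the dimensions of the fibers of $\pi$.
For the first, let $P$ have blocks of sizes
$\lambda_1,\dots,\lambda_\ell$. The addition map
$\prod_iS^{(\lambda_i)}\to S^{(n)}$ is \'etale on the open set of cycles
with pairwise disjoint supports. Over this set, the base change of $\pi$
is
\[
\pi_P:\prod_iS^{[\lambda_i]}\longrightarrow\prod_iS^{(\lambda_i)},
\]
and $\Omega_{\Sn}$ and $\cO^{[n]}$ become the direct sums of the
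corresponding bundles of the factors. So $\cV$ becomes the restriction of
a bundle $\cV_P$ on $\prod_iS^{[\lambda_i]}$ which is equivariant under
$S^P$, each factor being translated separately.

The pullback of $R^j\pi_{P*}\cV_P$ to $S^n$ is $S^P$-equivariant, so it
descends to a coherent sheaf $\cG_P$ on $S^n/S^P$. All these
identifications commute with the diagonal action of $S$. By flat base
change, $\cF^j|_{U_P}\cong\rho_P^*\cG_P|_{U_P}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{int_van}]
We first prove vanishing for $i>n+d-2$. We may assume that $\cV$ is the
restriction of a basic bundle. Let $Y=X/\mathfrak S_n$, and let
$p_0:X\to Y$ and $\pi_0:K_n\to Y$ be the restrictions of $p$ and $\pi$.
After the base change \eqref{cover}, the maps $p$ and $\pi$ are the
products of $p_0$ and $\pi_0$ with the identity of $S$. Hence
$r^*\cF^j=p_0^*R^j\pi_{0*}\cV$ as $G$-equivariant sheaves.

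Averaging over $\mathfrak S_n$ makes $\cO_Y$ a $G$-equivariant direct
summand of $p_{0*}\cO_X$. So $H^a(Y,R^j\pi_{0*}\cV)^\kappa$ is a direct
summand of $H^a_\kappa(\cF^j)$. By Lemma~\ref{lem_fact} and
Proposition~\ref{prop_adm}, it vanishes for $a+j>n+d-2$. The Leray
spectral sequence gives the claim.

The canonical bundle of $K_n$ is trivialized by the $G$-invariant form
$\omega^{n-1}$. So $H^i(K_n,\cV)^\kappa$ is dual to
$H^{2n-2-i}(K_n,\cV^*)^{\kappa^{-1}}$. Applying the first part to $\cV^*$
and $\kappa^{-1}$, we get vanishing for $i<n-d$.
\end{proof}

\subsection{\bf Comparison with the surface $E\times\A^1$}
\label{subsect_comp}
Let $E$ and $F$ be elliptic curves, and let $\kappa$ be a character of
$E[n]$ of order $n$. Then $\kappa\times1$ is a character of order $n$ of
$(E\times F)[n]$.

\begin{lemma}\label{lem_comp}
For all $i$ and $\bk$,
\[
H^i\big(K_n(E\times\A^1),\cW_\bk\big)^\kappa\cong
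H^i\big(K_n(E\times F),\cW_\bk\big)^{\kappa\times1}.
\]
In particular the left-hand side is finite dimensional, and is zero for
$i\ne n-1$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be $F$ or $\A^1$. Projection gives a proper $E[n]$-invariant
morphism $f$ from $K_n(E\times\Gamma)$ to the variety of cycles in
$\Gamma^{(n)}$ with sum zero. We claim that the coherent sheaf
$\mathcal R^i=(R^if_*\cW_\bk)^\kappa$ is supported at the cycles of the
form $n\cdot y$.

Take a cycle $c=\sum_{j=1}^\ell\lambda_jy_j$ with $\ell\ge2$ distinct
points. Over a small analytic neighborhood of $c$, every subscheme is a
disjoint union of $\ell$ pieces. The group
\[
H=\Big\{(e_1,\dots,e_\ell)\in E^\ell\ \Big|\ \sum\lambda_je_j=0\Big\}
\supset E[n]
\]
translates the pieces separately. It preserves $f$ and acts on $\cW_\bk$.
Its identity component is a compact connected complex Lie group, so it
acts trivially on the finite dimensional spaces
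$R^if_*\cW_\bk\otimes\cO/\mathfrak m_c^k$. The group of components of $H$
is killed by $\gcd(\lambda_j)<n$. Hence $\mathcal R^i_c=0$, as claimed.

The exponential map identifies a neighborhood of $0$ in $\A^1$ with one in
$F$, compatibly with addition. So the stalk of $\mathcal R^i$ at
$n\cdot0$, which has finite length, is the same for both choices of
$\Gamma$. For $\Gamma=\A^1$ there is no other point in the support, and
the stalk is the left-hand side. For $\Gamma=F$, the group $F[n]$ permutes
the cycles $n\cdot y$ with sum zero simply transitively. So the stalk is
the space of $F[n]$-invariant sections of $\mathcal R^i$, which is the
right-hand side.
\end{proof}

\section{\bf Traces of translations on Euler characteristics}
\label{sect_trace}

\subsection{\bf Definition of the classes $\cV_n$}
For any smooth surface $S$, define a $K$-theory class on $\Sn$ by
\[
\cV_n=(-1)^{(g-1)n}(\alpha_1\cdots\alpha_g)^n\;D^{g-1}\otimes
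\bigotimes_{i=1}^g\Lambda_{-1/\alpha_i}\Omega_{\Sn}.
\]
Take $S=\A^2$, with coordinates of characters $q$ and $z$. At the monomial
ideal of shape $\lambda$, the line $D$ has character
$\prod_\square q^az^l$, and the cotangent space has character
$\sum_\square(q^{a+1}z^{-l}+q^{-a}z^{l+1})$. So the localization formula
gives
\begin{equation}\label{plane}
\mathcal Z(q,z;T)=\sum_{n\ge0}T^n\chi\big((\A^2)^{[n]},\cV_n\big).
\end{equation}

Now let $S$ be as in \S\ref{subsect_kum}. By \eqref{split},
\begin{equation}\label{restr}
\cV_n|_{K_n}=(-1)^nA_{g,1}\sum_\bk\prod_{i=1}^g(-\alpha_i)^{n-1-k_i}
\,\cW_\bk .
\end{equation}
To treat the two kinds of $S$ together, put $B=S$ if $S$ is abelian and
$B=E$ otherwise, and let $b=\dim B$. Let $K'_n$ be the fiber over $0$ of
the sum map $\Sn\to B$. Thus $K'_n=K_n$ in the first case. In the second
case $K'_n=K_n\times\A^1$, and $\cV_n$ is pulled back from $K_n$. We put
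\[
\chi_n=\chi(K'_n,\cV_n).
\]

For a line bundle $L$ on $S$, let $L_{(n)}=\det L^{[n]}\otimes D^{-1}$. It
is the pullback of the descent of $L^{\boxtimes n}$ to $S^{(n)}$.

\begin{lemma}\label{lem_coef}
Let $L$ be a line bundle on $B$, and let $\cV$ be $\cV_n$ or a power of
$D$. The coefficient of $e^b$ in the polynomial
$e\mapsto\chi(\Sn,\cV\otimes L_{(n)}^e)$ is
$n^{-b}\chi(B,L)\,\chi(K'_n,\cV)$.
\end{lemma}
\begin{proof}
The coefficient is $\int\ch(\cV)\td(\Sn)\,c_1(L_{(n)})^b/b!$. Pull back by
the \'etale cover $B\times K'_n\to\Sn$, which has degree $n^{2b}$. The
class $\ch(\cV)\td(\Sn)$ comes from $K'_n$. So only the K\"unneth
component of $c_1(L_{(n)})^b/b!$ in $H^{2b}(B)$ contributes. The
restriction of $c_1(L_{(n)})$ to $B$ is $n\,c_1(L)$, so this component has
degree $n^b\chi(B,L)$.
\end{proof}

Let $S$ be abelian. By \cite[Theorem 4.1]{EGL}, the number
$\chi(\Sn,\cV_n\otimes L_{(n)})$ is a universal polynomial in $\chi(L)$.
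Taking $L$ ample in the lemma, we see that $\chi_n$ does not depend on
$S$. By \cite[Theorem 5.3]{EGL},
\[
\chi(\Sn,D^k\otimes L_{(n)})=\frac{\chi(L)}{n}
\binom{\chi(L)-(k^2-1)n-1}{n-1},
\]
and so
\begin{equation}\label{RR}
\chi(K_n,D^k)=(-1)^{n-1}\,n\binom{nk^2-1}{n-1}.
\end{equation}

\subsection{\bf Comparison with Hilbert schemes of the plane}

\begin{proposition}\label{prop_total}
For $S=E\times\A^1$, with $E$ any elliptic curve,
\[
\chi_n=\sum_{d\mid n}\Big(\frac nd\Big)^2\,
\psi^d\!\left(\frac{A_{g,n/d}}{q-1}\right).
\]
\end{proposition}
\begin{proof}
Let $\Gamma$ be a smooth projective curve, possibly disconnected, with a
line bundle $L$. Put
\[
Z_{\Gamma,L}=\sum_{n\ge0}T^n\chi\big((\Gamma\times\A^1)^{[n]},
\cV_n\otimes L_{(n)}\big).
\]
Following \cite{EGL}, we first show that
\begin{equation}\label{univ}
\log Z_{\Gamma,L}=\sum_{n\ge1}(u_n\deg L+v_n\deg K_\Gamma)\,T^n
\end{equation}
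with $u_n$ and $v_n$ independent of $\Gamma$ and $L$.

The ideal of a $\C^*$-fixed subscheme $\xi$ is
$\bigoplus_j\cO_\Gamma(-Y_j)y^j$, where $Y_0\ge Y_1\ge\cdots$ are
effective divisors. So the fixed locus is a disjoint union of products of
symmetric powers of $\Gamma$, which parametrize the divisors
$Y_j-Y_{j+1}$. We pull back each integral in the localization formula to
the corresponding Cartesian power of $\Gamma$. In equivariant $K$-theory,
$\cO_\xi$ is the pullback from $\Gamma$ of $(1-q)\sum_jq^j\cO_{Y_j}$, and
the tangent space at $\xi$ is
$\chi(\cO,\cO_\xi)+\chi(\cO_\xi,\cO)-\chi(\cO_\xi,\cO_\xi)$. By the
Grothendieck--Riemann--Roch theorem for $\Gamma$, each integrand is
therefore a universal polynomial in the diagonals and in the pullbacks of
$c_1(L)$ and $K_\Gamma$.

It follows that each coefficient of $\log Z_{\Gamma,L}$ is a universal
polynomial in $\deg L$ and $\deg K_\Gamma$. It is additive under disjoint
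unions of curves, so it is linear. This proves \eqref{univ}. Taking
$\Gamma=E$ and using Lemma~\ref{lem_coef}, we get $\chi_n=n\,u_n$.

To find $u_n$, let a second $\C^*$ act on $\Gamma=\mathbb P^1$. The local
coordinates at the two fixed points have characters $z$ and $z^{-1}$, and
the fibers of $\cO(e)$ there have characters $1$ and $z^e$. Localization
and \eqref{plane} give
\[
Z_{\mathbb P^1,\cO(e)}=\lim_{z\to1}
\mathcal Z(q,z;T)\,\mathcal Z(q,z^{-1};z^eT).
\]
We compare $e=1$ with $e=0$ and use \eqref{logZ}:
\[
u_n=\sum_{d\mid n}\frac1d\cdot\lim_{z\to1}\frac{z^n-1}{1-z^{-d}}\cdot
\psi^d\!\left(\frac{A_{g,n/d}}{q-1}\right)
=\sum_{d\mid n}\frac{n}{d^2}\,\psi^d\!\left(\frac{A_{g,n/d}}{q-1}\right).
\qedhere
\]
\end{proof}

\subsection{\bf The trace of a translation}
We now know that $\chi_n$ depends only on which of the two kinds $S$
belongs to.

\begin{lemma}\label{lem_trace}
If $\tau\in G$ has order $d$, then its trace on $\chi(K'_n,\cV_n)$ is
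$d^{\,b-1}\psi^d\chi_{n/d}$.
\end{lemma}
\begin{proof}
Put $m=n/d$, and let $u:S\to\bar S=S/\langle\tau\rangle$ be the quotient.
The surface $\bar S$ is of the same kind as $S$; let
$\bar B=B/\langle\tau\rangle$. Taking inverse images identifies
$\bar S^{[m]}$ with the fixed locus of $\tau$ in $\Sn$. On this locus the
sum map to $B$ is, up to a translation, the sum map to $\bar B$ followed
by the isogeny $\bar B\to B$ induced by multiplication by $d$. That
isogeny has degree $d^{2b-1}$. So the fixed locus of $\tau$ in $K'_n$
consists of $d^{2b-1}$ translates of $K'_m(\bar S)$, and its normal bundle
is the restriction of that of $\bar S^{[m]}$ in $\Sn$.

Write $u_*\cO_S=\bigoplus_\zeta L_\zeta$, where $\tau$ acts on $L_\zeta$
by the $d$-th root of unity $\zeta$. For $\xi=u^{-1}(\eta)$,
\[
H^0(\cO_\xi)=\bigoplus_\zeta H^0(\cO_\eta\otimes L_\zeta),\qquad
T_\xi\Sn=\bigoplus_\zeta\operatorname{Hom}(I_\eta,\cO_\eta\otimes L_\zeta).
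\]
Each $L_\zeta$ comes from $\operatorname{Pic}^0(\bar B)$ and can be
deformed to $\cO$. So the summands have the same Chern characters as
$\cO^{[m]}$ and $T_{\bar S^{[m]}}$, respectively.

Let $x$ run over the Chern roots of $\Omega_{\bar S^{[m]}}$, and let
$\ch_\tau$ be the Chern character weighted by the eigenvalues of $\tau$.
Then
\[
\ch_\tau\Lambda_{-1/\alpha}\Omega_{\Sn}=\prod_x(1-\alpha^{-d}e^{dx}),
\qquad
\ch_\tau D=(-1)^{n-m}e^{d\,c_1(\cO^{[m]})}.
\]
With the sign in the definition of $\cV_n$, this gives
$\ch_\tau\cV_n=\psi^d\ch\cV_m$. The conormal bundle contributes the
denominator $\prod_x(1-e^{dx})/(1-e^x)$ to the Lefschetz formula
\cite{Tho}.

On $K'_m(\bar S)$, there are $b$ roots $x=0$ coming from $\bar B$, and
each contributes $d$ to this denominator. The others are the roots $x'$ of
the cotangent bundle of $K'_m(\bar S)$. Let $\delta=\dim K'_m(\bar S)$.
The trace is
\[
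d^{2b-1}d^{-b}\int_{K'_m(\bar S)}\psi^d(\ch\cV_m)
\prod_{x'}\frac{-x'}{1-e^{dx'}}
=d^{\,b-1-\delta}\int_{K'_m(\bar S)}\psi^d(\ch\cV_m\cdot\td).
\]
Integration lowers degrees by $2\delta$, so the last integral is
$d^\delta\psi^d\chi_m$.
\end{proof}

\begin{proposition}\label{prop_prim}
Let $\kappa$ be a character of $G$ of order $n$. Then
\begin{equation}\label{mobius}
\chi(K'_n,\cV_n)^\kappa=n^{-2b}\sum_{d\mid n}\mu(d)\,d^{\,b-1}\,
\psi^d\chi_{n/d}.
\end{equation}
For $S=E\times\A^1$ this equals $A_{g,n}/(q-1)$.
\end{proposition}
\begin{proof}
For each divisor $e>1$ of $n$, the $e$-torsion subgroup of $G$ is
$(n/e)G$, and $\kappa$ is nontrivial on it. By M\"obius inversion, the sum
of $\kappa^{-1}$ over the elements of order $d$ is $\mu(d)$. Since
$|G|=n^{2b}$, Lemma~\ref{lem_trace} gives \eqref{mobius}.

For $b=1$, Proposition~\ref{prop_total} turns the right-hand side into
\[
\sum_{de\mid n}\frac{\mu(d)}{(de)^2}\,
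\psi^{de}\!\left(\frac{A_{g,n/de}}{q-1}\right)=\frac{A_{g,n}}{q-1}.
\qedhere
\]
\end{proof}

\section{\bf Generalized Kummer varieties and character varieties}
\label{sect_main}

\subsection{\bf The main Theorem}
Throughout this section $n\ge2$ and $\kappa$ has order $n$. For
$S=E\times\A^1$, let $h_\bk(q)$ be the character of $\C^*$ on
$H^{n-1}(K_n,\cW_\bk)^\kappa$. By Lemma~\ref{lem_comp} it is a Laurent
polynomial, equal to $(-1)^{n-1}\chi(K_n,\cW_\bk)^\kappa$. The factor
$\A^1$ of $K'_n$ divides Euler characteristics by $1-q$. So \eqref{restr}
and Proposition~\ref{prop_prim} give
\begin{equation}\label{kac}
\frac{A_{g,n}}{A_{g,1}}=\sum_\bk h_\bk(q)\prod_{i=1}^g
(-\alpha_i)^{n-1-k_i}.
\end{equation}

Let $\gamma\in\Sp(2g)$ have eigenvalues $\beta_i^{\pm1}$. Apply
Lemma~\ref{lem_char} to $-t\gamma^{-1}$, with $q=t^2$ and
$\alpha_i=-t/\beta_i$. Then \eqref{kac} becomes
\begin{equation}\label{graded}
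\sum_jt^{2N-j}\tr\big(\gamma\,|\,H^j(\cM_{g,n})\big)
=\sum_\bk t^{g(n-1)-|\bk|}\,h_\bk(t^2)\prod_{i=1}^g\beta_i^{k_i-(n-1)}.
\end{equation}

\begin{theorem}\label{thm_main}
Let $S$ be any abelian surface and $\kappa$ any character of $G$ of order
$n$. Then $H^i(K_n,\cW_g)^\kappa=0$ for $i\ne n-1$, and
\[
H^{n-1}(K_n,\cW_g)^\kappa\cong H^*(\cM_{g,n})
\]
as representations of $\Sp(2g)$.
\end{theorem}
\begin{proof}
The vanishing is Theorem~\ref{int_van}. It shows that
\[
\dim H^{n-1}(K_n,\cW_\bk)^\kappa=(-1)^{n-1}\chi(K_n,\cW_\bk)^\kappa .
\]
By \eqref{restr} and \eqref{mobius}, this number depends neither on $S$
nor on $\kappa$. By Lemma~\ref{lem_comp} it equals $h_\bk(1)$. The
subspace $H^{n-1}(K_n,\cW_\bk)^\kappa$ has weight
$(k_1-n+1,\dots,k_g-n+1)$. So \eqref{graded} at $t=1$ says that the two
representations have the same character.
\end{proof}

\begin{corollary}\label{cor_mult}
The representation $V_\lambda$ occurs in $H^*(\cM_{g,n})$ only if
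$\lambda_1\le n-1$. Its multiplicity is then
\[
(-1)^{n-1}\chi\big(K_n,\ D^{g-1}\otimes
\mathbb S_{\langle\tilde\lambda\rangle}\Omega_{K_n}\big)^\kappa,
\qquad\tilde\lambda_j=g-\lambda'_{n-j}.
\]
For the largest weight $\lambda=(n-1,\dots,n-1)$, the multiplicity is
\[
\frac1{n^3}\sum_{m\mid n}\mu\Big(\frac nm\Big)(-1)^{g(n-m)}
\binom{(g-1)^2m-1}{m-1}.
\]
\end{corollary}
\begin{proof}
The first two statements follow from Theorem~\ref{thm_main} and
\eqref{howe}. For the largest weight, $\tilde\lambda=0$. The coefficient
of $(\alpha_1\cdots\alpha_g)^n$ in \eqref{mobius} gives
\[
\chi(K_n,D^{g-1})^\kappa=\frac1{n^4}\sum_{dm=n}\mu(d)\,d\,
(-1)^{(g-1)(n-m)}\chi(K_m,D^{g-1}).
\]
It remains to insert \eqref{RR}.
\end{proof}

Let a mapping class act on $H^1(C)$ by $\gamma$. Its Lefschetz number on
$\cM_{g,n}$ is
\[
\Lef_n(\gamma)=\sum_j(-1)^j\tr\big(\gamma\,|\,H^j(\cM_{g,n})\big),
\]
and this expression makes sense for every $\gamma\in\Sp(2g)$. Let
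$\Delta_\gamma(t)=t^{-g}\det(t-\gamma)$ be the symmetrized Alexander
polynomial of the mapping torus. Let $\pm x_1,\dots,\pm x_{n-1}$ be the
Chern roots of the compact variety $K_n$, and put
\[
R_n(\gamma)=(-1)^{n-1}\int_{K_n}\td(K_n)\,e^{(g-1)c_1(D)}
\prod_{j=1}^{n-1}\Delta_\gamma(e^{x_j}).
\]
We set $R_1=\Lef_1=1$. Without the factor $e^{(g-1)c_1(D)}$, this is the
integral which appears in the Rozansky--Witten invariant of a
three-manifold with first Betti number one \cite{HT}.

\begin{corollary}\label{cor_lef}
Put $\delta_d(\gamma)=\det(1+\gamma+\cdots+\gamma^{d-1})$. Then
\begin{align}
\Lef_n(\gamma)&=\frac1{n^4}\sum_{d\mid n}\mu(d)\,d\,\delta_d(\gamma)\,
R_{n/d}(\gamma^d),\label{lef1}\\
R_n(\gamma)&=n^4\sum_{d\mid n}d^{-3}\,\delta_d(\gamma)\,
\Lef_{n/d}(\gamma^d).\label{lef2}
\end{align}
Write the right-hand side of \eqref{lef2} as a polynomial in
$M_i=2-\beta_i-\beta_i^{-1}$. If $k_1+\cdots+k_g=n-1$, then the
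coefficient of $\prod_iM_i^{n-1-k_i}$ is the Chern number
$\int_{K_n}c_{2k_1}\cdots c_{2k_g}$.
\end{corollary}
\begin{proof}
Take $q=1$ and $\alpha_i=\beta_i$, so that $A_{g,1}=\Delta_\gamma(1)$. We
have
\[
\sum_k(-\beta)^{n-1-k}\ch\Omega^k_{K_n}
=\prod_j\big(e^{x_j}+e^{-x_j}-\beta-\beta^{-1}\big).
\]
So \eqref{restr} and the Riemann--Roch theorem give
$\chi_n=-\Delta_\gamma(1)R_n(\gamma)$. Since $-1\in\Sp(2g)$ acts on $H^j$
by $(-1)^j$, Theorem~\ref{thm_main} and \eqref{restr} give
$\chi(K_n,\cV_n)^\kappa=-\Delta_\gamma(1)\Lef_n(\gamma)$. Also
$\Delta_{\gamma^d}(1)=\delta_d(\gamma)\Delta_\gamma(1)$. Thus
\eqref{mobius} is \eqref{lef1}, and \eqref{lef2} follows by M\"obius
inversion.

For the last statement, note that
$\Delta_\gamma(e^x)=\prod_i\big(M_i+4\sinh^2(x/2)\big)$. The coefficient
of $\prod_iM_i^{n-1-k_i}$ in $\prod_j\Delta_\gamma(e^{x_j})$ is
$\prod_ie_{k_i}(x_1^2,\dots,x_{n-1}^2)$, since this class already has the
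top degree. Finally, $e_k(x_1^2,\dots,x_{n-1}^2)=(-1)^kc_{2k}$.
\end{proof}

\begin{corollary}\label{cor_betti}
There are polynomials $p_m$ of degree $2m-2$, with leading coefficient
$m^m/(m-1)!$, such that for all $g\ge1$
\[
\dim H^*(\cM_{g,n})=\frac1{n^4}\sum_{\substack{dm=n\\ d\text{ odd}}}
\mu(d)\,d\;4^{g(m-1)}\,p_m(g).
\]
\end{corollary}
\begin{proof}
Apply \eqref{lef1} to $\gamma=-1$. The number $\delta_d(-1)$ is $1$ for
odd $d$ and $0$ for even $d$. Moreover $R_m(-1)=4^{g(m-1)}p_m(g)$, where
\[
p_m(g)=(-1)^{m-1}\int_{K_m}\td(K_m)\,e^{(g-1)c_1(D)}
\prod_j\cosh^{2g}(x_j/2).
\]
The component of $\prod_j\cosh^{2g}(x_j/2)$ in $H^{4i}$ has degree at most
$i$ in $g$. So the top term of $p_m$ comes from $e^{(g-1)c_1(D)}$ alone,
and \eqref{RR} computes it.
\end{proof}

\begin{example}
The variety $K_2$ is a K3 surface, with $\int c_1(D)^2=-8$ and
$\int x_1^2=-24$. So $p_2(g)=4g^2-2g+2$, and
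\[
\dim H^*(\cM_{g,2})=2^{2g-3}(2g^2-g+1).
\]
By Corollary~\ref{cor_mult}, the primitive part of $\Lambda^gH^1(C)$
occurs in $H^*(\cM_{g,2})$ with multiplicity $\lfloor(g-1)^2/4\rfloor$.

On $K_3$ we have $\int c_2^2=756$ and $\int c_4=108$ \cite{NW1}, and
\eqref{RR} gives $\int c_1(D)^4=324$ and $\int c_2\,c_1(D)^2=-324$. Hence
\[
\dim H^*(\cM_{g,3})=
\frac{2^{4g-3}\,(36g^4-36g^3+27g^2-21g+8)-1}{27}.
\]
For $g=1$ both formulas give $1$. For $g=2$ they give $14$ and $429$,
which are the sums of the invariant Betti numbers found in \cite{Hit} and
\cite{Got}.
\end{example}

\subsection{\bf Quasi-projective case}
The compact variety $K_n$ has no $\C^*$-action, and Theorem~\ref{thm_main}
does not see the cohomological degree. The surface $E\times\A^1=T^*E$ does.

\begin{theorem}\label{thm_graded}
Let $S=E\times\A^1$, and let $\kappa$ be a character of $E[n]$ of order
$n$. Give a class of character $q^w$ in $H^{n-1}(K_n,\cW_\bk)^\kappa$ the
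degree
\[
j=2N-g(n-1)+|\bk|-2w .
\]
Then $H^i(K_n,\cW_g)^\kappa=0$ for $i\ne n-1$, and
$H^{n-1}(K_n,\cW_g)^\kappa\cong H^*(\cM_{g,n})$ as graded representations
of $\Sp(2g)$.
\end{theorem}
\begin{proof}
The vanishing is Lemma~\ref{lem_comp}. Multiplication by $\omega$ raises
$|\bk|$ by $2$ and $w$ by $1$, and contraction lowers them by the same
amounts. So $\Sp(2g)$ preserves the degree $j$. By \eqref{graded}, the two
graded representations have the same character.
\end{proof}

\end{document}
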